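\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\wgt}{\operatorname{wgt}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\tc}{{\sf TC}}
\newcommand{\cat}{{\sf cat}}
\newcommand{\vv}{\mathfrak v}

\begin{document}

\title{On the topological complexity of hyperbolic groups via dimension shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Farber and Mescher says that a finite aspherical complex with hyperbolic fundamental group $\pi$ has topological complexity $\cd(\pi\times\pi)$ or $\cd(\pi\times\pi)+1$. We prove it by a short induction based on excision and Shapiro's lemma. The point is that every zero-divisor of degree at least three is the image of another zero-divisor under a connecting homomorphism which raises the weight. The proof uses no spectral sequence, cup product or Bredon cohomology. One more exact sequence, supplied by a Cayley graph, gives Dranishnikov's theorem that the larger value is attained unless $\pi\simeq\Z$.

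\smallskip
\noindent MSC: 55M30, 20J06
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the configuration space of a mechanical system, and let $PX$ be the space of paths in $X$. A rule which tells the system how to move between two given states is a local section of the fibration
\[
p:PX\to X\times X,\qquad p(\gamma)=(\gamma(0),\gamma(1)).
\]
M.~Farber \cite{F} proposed to count the continuous rules needed to serve all pairs of states.

\begin{definition}
The \emph{topological complexity} $\tc(X)$ of a path-connected space $X$ is the least $k$ for which $X\times X$ is a union of $k$ open sets, each carrying a continuous section of $p$.
\end{definition}

Both $\tc$ and the Lusternik--Schnirelmann category $\cat$ are unreduced in this paper, so they equal $1$ for a point.

These numbers are homotopy invariants, and for an aspherical complex they are determined by the fundamental group. The category is known: by the work of S.~Eilenberg and T.~Ganea \cite{EG}, completed by J.~Stallings \cite{St} and R.~Swan \cite{Sw}, one has $\cat(K(\Gamma,1))=\cd(\Gamma)+1$, where $\cd$ is the cohomological dimension. Since $p$ has a section over any open set which contracts in $X\times X$, it follows that
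\begin{equation}\label{upper}
\tc(X)\le\cat(X\times X)=\cd(\pi\times\pi)+1\qquad\text{for } X=K(\pi,1).
\end{equation}

M.~Farber and S.~Mescher \cite{FM} proved that for hyperbolic $\pi$ the bound (\ref{upper}) is off by at most one. They construct a spectral sequence whose terms contain the obstructions to dividing a cohomology class by powers of the canonical class of \cite{CF}. They then compute its initial term through joint centralisers of tuples. This spectral sequence was extended to subgroup inclusions in \cite{BCE,EFMO} and to group homomorphisms by Y.~Minowa \cite{Min}.

A second approach starts from the description of $\tc(K(\pi,1))$, due to M.~Farber, M.~Grant, G.~Lupton and J.~Oprea \cite{FGLO}, in terms of the classifying space of a family of subgroups of $\pi\times\pi$. A.~Dranishnikov \cite{Dra} built a model of this space and showed that (\ref{upper}) is an equality for non-cyclic torsion-free hyperbolic groups. K.~Li \cite{Li} gave a shorter proof of a more general result, using Bredon cohomology and three L\"uck--Weiermann pushouts. For further developments see \cite{HL,JK}.

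Our purpose is to prove the Farber--Mescher theorem without either apparatus. For a $\pi\times\pi$-module $A$, let $A'$ be the module of functions $\pi\to A$ modulo constants. Each zero-divisor with coefficients in $A$ comes from a class of degree one less with coefficients in $A'$. If centralisers are cyclic and this new class has degree at least two, then it is automatically a zero-divisor, so the step can be repeated. By excision, each step costs a motion planner one open set.

The coefficient sequence which defines $A'$, and the use of centralisers to compute its cohomology, come from \cite[\S\S 7, 8]{FM}. What we add is an induction over all coefficient modules at once, with the weight controlled directly by excision. This makes the canonical class, its powers, the exact couple and the tuples unnecessary. The same two lemmas also yield the exact value of $\tc$.

\section{Statements of the main results}

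Throughout, $X$ is a finite connected aspherical cell complex and $\pi=\pi_1(X)$. In particular $\pi$ is torsion-free. We say that $\pi$ has \emph{cyclic centralisers} if the centraliser $Z(g)$ of each $g\ne1$ is cyclic.

\begin{theorem}[Farber--Mescher]\label{hyp}
If $\pi$ is hyperbolic, then
\begin{equation}\label{main}
\cd(\pi\times\pi)\le\tc(X)\le\cd(\pi\times\pi)+1.
\end{equation}
\end{theorem}

Hyperbolicity enters only through centralisers:

\begin{theorem}\label{cyc}
The inequalities {\rm(\ref{main})} hold whenever $\pi$ has cyclic centralisers.
\end{theorem}

This is \cite[Theorem 2]{FM} without the extra hypothesis $\cd(\pi\times\pi)>\cd(\pi)$, which holds for every $\pi\neq1$; see (\ref{gap}) below.

Put $G=\pi\times\pi$ and let $\Delta\subset G$ be the diagonal subgroup. We identify $G$-modules with local systems on $X\times X$, so that $H^*(G,A)=H^*(X\times X,A)$. A class in this group is a \emph{zero-divisor} if its restriction to $H^*(\Delta,A)$ is zero. We use the notion of weight from \cite{FG,FM}.

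\begin{definition}
Let $\alpha\in H^*(G,A)$. We write $\wgt(\alpha)\ge k$ if $f^*\alpha=0$ for every map $f:Y\to X\times X$ such that $Y$ is a union of $k$ open sets, on each of which $f$ lifts to $PX$.
\end{definition}

The condition $\wgt(\alpha)\ge0$ always holds. Taking $f$ to be the identity, we see that
\begin{equation}\label{lower}
\alpha\ne0\ \text{ and }\ \wgt(\alpha)\ge k\quad\Longrightarrow\quad\tc(X)\ge k+1.
\end{equation}
Theorem \ref{cyc} will be deduced from the following statement, which is \cite[Theorem 3]{FM}.

\begin{theorem}\label{weight}
If $\pi$ has cyclic centralisers, then $\wgt(\alpha)\ge n-1$ for every $G$-module $A$ and every zero-divisor $\alpha\in H^n(G,A)$ with $n\ge1$.
\end{theorem}

Theorems \ref{hyp}, \ref{cyc} and \ref{weight} are proved in \S\ref{proofs}, after one lemma in each of \S\ref{conn} and \S\ref{shift}. In \S\ref{appl}, which is not needed for these proofs, we recover Dranishnikov's theorem.

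\section{The connecting homomorphism}\label{conn}

\begin{lemma}\label{raise}
Let $0\to A\to P\to B\to0$ be an exact sequence of $G$-modules which splits over $\Delta$, and let $\delta:H^q(G,B)\to H^{q+1}(G,A)$ be its connecting homomorphism. If $\wgt(\beta)\ge k$, then $\wgt(\delta\beta)\ge k+1$.
\end{lemma}

\begin{proof}
Let $f:Y\to X\times X$ lift to $PX$ on each member of an open cover of $Y$ by $k+1$ sets. Let $U$ be one of these sets and $V$ the union of the others. Pull the sequence back to $Y$, keeping the notation. Shrinking each path to its initial point deforms $f|U$ into the diagonal of $X\times X$. Hence the sequence of local systems splits over $U$.

Since $\wgt(\beta)\ge k$, the class $f^*\beta$ vanishes on $V$, so it is the image of some $b\in H^q(Y,V;B)$. Then $f^*\delta\beta$ is the image of $\delta b\in H^{q+1}(Y,V;A)$. The excision isomorphism
\[
H^{q+1}(Y,V;A)\simeq H^{q+1}(U,U\cap V;A)
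\]
takes $\delta b$ to $\delta(b|U)$. This class is zero because the sequence splits over $U$. Thus $f^*\delta\beta=0$.
\end{proof}

The idea that Bockstein operations produce classes of high weight goes back to \cite{FH,FG}. Sequences which split over a subgroup were related to sectional category in \cite{BCE}.

\section{Shifting the degree of a zero-divisor}\label{shift}

Let $\Gamma$ be a group, $W$ a $\Gamma$-set and $A$ a $\Gamma$-module. We denote by $\Map(W,A)$ the module of all functions $W\to A$, with the action $(\gamma\phi)(w)=\gamma\,\phi(\gamma^{-1}w)$. It is a product of coinduced modules, one for each orbit. Shapiro's lemma \cite[Chapter III, \S\S5, 6]{Brown} therefore gives
\begin{equation}\label{shapiro}
H^q(\Gamma,\Map(W,A))\simeq\prod_{w}H^q(\Gamma_w,A).
\end{equation}
Here $w$ runs over representatives of the orbits, and the isomorphism is given by restricting to the stabiliser $\Gamma_w$ and evaluating at $w$.

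Let $G$ act on $\pi$ by $(g,h)x=gxh^{-1}$. This action is transitive, the stabiliser of $1$ is $\Delta$, and $\Delta\simeq\pi$ acts on $\pi^*=\pi\setminus\{1\}$ by conjugation. For a $G$-module $A$, define $A'$ by the exact sequence
\begin{equation}\label{seq}
0\to A\to\Map(\pi,A)\to A'\to0,
\end{equation}
in which $A$ is embedded as the constant functions. Evaluation at $1$ is a $\Delta$-equivariant retraction onto $A$. Thus (\ref{seq}) splits over $\Delta$, and
\begin{equation}\label{prime}
A'\simeq\Map(\pi^*,A)\qquad\text{as $\Delta$-modules.}
\end{equation}

\begin{lemma}\label{down}
{\rm(a)} Each zero-divisor in $H^n(G,A)$, $n\ge1$, equals $\delta\beta$ for some $\beta\in H^{n-1}(G,A')$, where $\delta$ is the connecting homomorphism of {\rm(\ref{seq})}.

{\rm(b)} If $\pi$ has cyclic centralisers, then each class in $H^q(G,A')$ with $q\ge2$ is a zero-divisor.
\end{lemma}

\begin{proof}
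By (\ref{shapiro}) we have $H^n(G,\Map(\pi,A))\simeq H^n(\Delta,A)$. The long exact sequence of (\ref{seq}) thus reads
\[
H^{n-1}(G,A')\xrightarrow{\ \delta\ }H^n(G,A)\xrightarrow{\ \rm res\ }H^n(\Delta,A),
\]
which gives (a). By (\ref{prime}) and (\ref{shapiro}), the group $H^q(\Delta,A')$ is a product of groups $H^q(Z(g),A)$ with $g\ne1$. These vanish for $q\ge2$ when $Z(g)\simeq\Z$, which gives (b).
\end{proof}

\section{Proofs of Theorems \ref{hyp}, \ref{cyc} and \ref{weight}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{weight}]
We use induction on $n$, for all modules $A$ simultaneously. The case $n=1$ is trivial. For $n\ge2$, write $\alpha=\delta\beta$ as in Lemma \ref{down}(a). Then $\wgt(\beta)\ge n-2$. Indeed, this is trivial for $n=2$, while for $n\ge3$ the class $\beta$ is a zero-divisor by Lemma \ref{down}(b) and the induction hypothesis applies. Lemma \ref{raise} now gives $\wgt(\alpha)\ge n-1$.
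\end{proof}

\begin{proof}[Proof of Theorem \ref{cyc}]
The upper bound is (\ref{upper}). For the lower bound we may assume that $\pi\ne1$, so that $G$ contains $\pi\times\Z$. Let $d=\cd(\pi)$ and choose a $\pi$-module $M$ with $H^d(X,M)\ne0$. This group is a direct summand of $H^{d+1}(X\times S^1,M)$, whence
\begin{equation}\label{gap}
n:=\cd(G)\ge\cd(\pi\times\Z)>\cd(\pi).
\end{equation}
Choose a $G$-module $A$ and a nonzero class $\alpha\in H^n(G,A)$. By (\ref{gap}), $\alpha$ is a zero-divisor. Theorem \ref{weight} and (\ref{lower}) give $\tc(X)\ge n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
In a hyperbolic group, an element of infinite order generates a subgroup of finite index in its centraliser \cite[III.$\Gamma$, Corollary 3.10]{BH}. So for $g\neq 1$ the group $Z(g)$ is torsion-free and virtually cyclic, hence cyclic. Theorem \ref{cyc} applies.
\end{proof}

\section{An application}\label{appl}

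The proof of Theorem \ref{weight} loses one unit of weight, because Lemma \ref{down}(b) is not available for $q=1$. We recover it by using a different exact sequence at the second step. The statement about $\tc(X)$ below is due to Dranishnikov \cite{Dra}.

\begin{theorem}\label{sharp}
Suppose that $\pi$ has cyclic centralisers. Then every zero-divisor of degree $n\ge3$ has weight at least $n$. Moreover, $\tc(X)=\cd(\pi\times\pi)+1$ unless $\pi\simeq\Z$.
\end{theorem}

The first lemma describes coefficients for which nothing is lost.

\begin{lemma}\label{free}
Let $B$ be a $G$-module which is $\Delta$-isomorphic to $\Map(F,A)$, where $F$ is a free $\Delta$-set and $A$ is a $\Delta$-module. Then every class in $H^q(G,B)$ has weight at least $q$.
\end{lemma}

\begin{proof}
We use induction on $q$, the case $q=0$ being trivial. For $q\ge1$ we have $H^q(\Delta,B)=0$ by (\ref{shapiro}). By Lemma \ref{down}(a), our class is then $\delta\beta$ with $\beta\in H^{q-1}(G,B')$. By (\ref{prime}), $B'$ is $\Delta$-isomorphic to $\Map(\pi^*\times F,A)$, and $\pi^*\times F$ is again free. So $\wgt(\beta)\ge q-1$, and Lemma \ref{raise} applies.
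\end{proof}

Now assume that $\pi\ne1$ has cyclic centralisers. Every cyclic subgroup containing $g\ne1$ lies in $Z(g)$, so $Z(g)$ is the unique maximal cyclic subgroup containing $g$.

No element $s\ne1$ is conjugate to its inverse. Indeed, if $hsh^{-1}=s^{-1}$, then $h^2\ne1$, and $h$ and $s$ both lie in the cyclic group $Z(h^2)$; this forces $s=s^{-1}$, which is impossible. Hence we can choose a conjugation-invariant set $S\subset\pi$ consisting of exactly one generator of each maximal cyclic subgroup.

Consider the Cayley graph with vertex set $\pi$ and with oriented edges
\[
E=\{(x,xs):x\in\pi,\ s\in S\}.
\]
Since $S$ is conjugation-invariant, the action of $G$ on $\pi$ extends to this graph. Let $T\subset E$ consist of the edges $(x,xs)$ with $x\in\langle s\rangle$. These edges form the lines $\dots,s^{-1},1,s,s^2,\dots$; such lines also appear in the model constructed in \cite{Dra}.

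\begin{lemma}\label{graph}
The stabiliser in $G$ of each edge is infinite cyclic. The edges in $T$ form a $\Delta$-invariant spanning tree, and $\Delta$ acts freely on $E\setminus T$.
\end{lemma}

\begin{proof}
A pair $(g,h)$ fixes $(x,xs)$ if and only if $g=xhx^{-1}$ and $h\in Z(s)$. This proves the first claim. The lines $\langle s\rangle$, $s\in S$, cover $\pi$, meet only in $1$, and are permuted by conjugation. This proves the second. Finally, if $(g,g)\ne1$ fixes $(x,xs)$, then $Z(g)$ contains $x$ and $s$. Hence $Z(g)=\langle s\rangle$, and the edge lies in $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We may assume that $\pi\ne1$. For a $G$-module $A$, the coboundary $(d\phi)(x,y)=\phi(y)-\phi(x)$ defines a $G$-homomorphism $d:A'\to\Map(E,A)$. On a tree, every function on the edges is the coboundary of a function on the vertices, which is unique up to a constant. So the composite
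\[
A'\xrightarrow{\ d\ }\Map(E,A)\to\Map(T,A)
\]
is a $\Delta$-isomorphism. With $B=\operatorname{coker}d$ we obtain an exact sequence of $G$-modules
\begin{equation}\label{second}
0\to A'\to\Map(E,A)\to B\to0
\end{equation}
which splits over $\Delta$, and $B$ is $\Delta$-isomorphic to $\Map(E\setminus T,A)$.

Let $\alpha\in H^n(G,A)$ be a zero-divisor with $n\ge3$. Write $\alpha=\delta\beta$ as in Lemma \ref{down}(a). Since the edge stabilisers are infinite cyclic, (\ref{shapiro}) gives $H^{n-1}(G,\Map(E,A))=0$. Therefore $\beta$ is the image of some $\xi\in H^{n-2}(G,B)$ under the connecting homomorphism of (\ref{second}). Lemmas \ref{free} and \ref{graph} give $\wgt(\xi)\ge n-2$. Applying Lemma \ref{raise} twice, we get $\wgt(\alpha)\ge n$.

Now let $n=\cd(G)$. If $n\ge3$, any nonzero class of degree $n$ is a zero-divisor by (\ref{gap}), and (\ref{lower}) and (\ref{upper}) give $\tc(X)=n+1$. If $n\le2$, then (\ref{gap}) shows that $n=2$ and $\cd(\pi)=1$, so $\pi$ is free \cite{St}. Unless $\pi\simeq\Z$, the space $X$ is then homotopy equivalent to a wedge of at least two circles, for which $\tc(X)=3$ \cite[Proposition 4.42]{Finv}.
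\end{proof}

\begin{remark}
The canonical class $\vv\in H^1(G,I)$ of \cite{CF} can be brought back afterwards. Here $I\subset\Z[\pi]$ is the augmentation ideal, and multiplication by $\vv$ is the connecting homomorphism of
\[
0\to I\otimes B\to\Z[\pi]\otimes B\to B\to0;
\]
see \cite[Chapter V, (3.3)]{Brown}. In the setting of Lemma \ref{raise}, let $\sigma:B\to P$ be a $\Delta$-equivariant section. The formula $(\gamma\cdot1)\otimes b\mapsto\gamma\sigma(\gamma^{-1}b)$, $\gamma\in G$, defines a $G$-homomorphism $\Z[\pi]\otimes B\to P$ over the identity of $B$. Hence $\delta\beta$ is obtained from $\vv\cup\beta$ by a change of coefficients. For $\pi\neq1$ with cyclic centralisers and $n=\cd(G)$, our proofs therefore show that $\vv^{n-1}\ne0$, which is \cite[Theorem 4]{FM}. They also show that $\vv^n\ne0$ if $n\ge3$.
\end{remark}

\end{document}
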